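\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\title{Poisson suspensions of hyperbolic flows and the Bernoulli property of the Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\subjclass[2020]{37A35, 37A40, 37C83, 37D40, 60G55}

\begin{abstract}
The Lorentz gas consists of infinitely many independent particles which start from a Poisson configuration and move at unit speed among fixed convex scatterers. Its K-property goes back to Goldstein, Lebowitz and Sinai in the 1970s. We prove that it is a Bernoulli flow. This holds for every periodic planar array, with finite or infinite horizon, and for every non-periodic array with bounded geometry and finite horizon (Theorem~\ref{thm:lorentz}). The ideal gas on any hyperbolic manifold of infinite volume is Bernoulli as well (Theorem~\ref{thm:geodesic}). Both results follow from a theorem on Poisson suspensions of special flows with a local product structure, which requires neither mixing nor any moment of the return times (Theorem~\ref{thm:special}).
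\end{abstract}

\maketitle

\section{Introduction}

How random is a gas of non-interacting particles in equilibrium? In empty space the answer is easy. Each particle crosses a given bounded region once and leaves for ever, so the region is supplied with fresh particles at a constant rate, and the evolution is a Bernoulli flow. The situation changes when convex scatterers are placed in the plane. For a periodic array, almost every particle comes back infinitely often \cite{Co,Sc,SV}. During a long time $n$, a bounded region then receives of the order of $n$ visits, but from only $o(n)$ different particles. The supply of new particles dies out, and the randomness has to come from the collisions.

This system is the \emph{Lorentz gas}. In the language of ergodic theory, it is the Poisson suspension of the billiard flow, which preserves an infinite measure. Goldstein and Lebowitz \cite{GL} proved that the periodic gas is a K-flow. Goldstein \cite{Go} obtained the K-property for the space-time action, and Sinai \cite{Si79} treated non-periodic arrays. For a single particle on a torus, the step from the K-property to the Bernoulli property was made by Gallavotti and Ornstein \cite{GO}, following Ornstein and Weiss \cite{OW}; see \cite{CH} for a general statement. For the infinite gas this step has, to our knowledge, remained open. The closest results are those of Kalikow \cite{Ka} and Grabinsky \cite{Gr}, who proved the Bernoulli property for independent random walks and countable Markov chains. The recent paper \cite{CL} deals with K-mixing of a single particle in a non-periodic array.

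We prove that the planar Lorentz gas is Bernoulli for all periodic arrays, and for all arrays with bounded geometry and finite horizon, whether or not they are recurrent (Theorem~\ref{thm:lorentz}). It follows that every periodic Lorentz gas is isomorphic to the gas without scatterers (Corollary~\ref{cor:entropy}). We obtain the corresponding result for geodesic flows in negative curvature (Theorem~\ref{thm:geodesic}). Throughout, all particles have the same speed.

The argument of \cite{OW,GO} slides the whole system along its stable manifolds, once. This is not available here, because infinitely many particles have to be handled, and they arrive at unrelated times. Nor can two particles be made to occupy exactly the same state, as they can for Markov chains. Instead we pair the particles of two copies of the gas for a fixed, large number of visits, and then release them. The scarcity of new particles becomes an advantage: only $o(n)$ pairings are unfinished at time $n$. This reduces the problem to a coupling property of one particle (Section~\ref{sec:criterion}). In Section~\ref{sec:special} we derive that property from absolute continuity and a bounded distortion condition on the return times. Sections~\ref{sec:lorentz} and~\ref{sec:geodesic} contain the applications.

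\section{Poisson suspensions and the Bernoulli property}\label{sec:prelim}

Measure spaces are standard and $\sigma$-finite, transformations are invertible and preserve the measure, and flows are measurable. The \emph{Poisson suspension} $(E^*,\B^*,\mu^*,T_*)$ of $(E,\B,\mu,T)$ is the Poisson point process of intensity $\mu$, each point (or \emph{particle}) being moved by $T$. The suspension of a flow is defined in the same way. We write $N(C)$ for the number of particles in $C$. For a sub-$\sigma$-algebra $\C$, we write $\C^*$ for the $\sigma$-algebra generated by the $N(C)$, $C\in\C$. We use the following standard facts.

\begin{itemize}
\item[(P1)] If $E$ is partitioned into countably many invariant sets, the suspension is the direct product of their suspensions.
\item[(P2)] If $\C_n\uparrow\C$, then $\C_n^*\uparrow\C^*$ (see \cite[Lemma~2.4]{JMRR}, where the result is credited to Roy's thesis).
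\item[(P3)] Let $\pi$ be a measurable map such that $\pi_*\mu$ is $\sigma$-finite. Given their images under $\pi$, the particles are independent, and their laws are the conditional measures of $\mu$ on the fibres of $\pi$.
\end{itemize}

A transformation or a flow is called \emph{null} if it has no invariant set of finite positive measure. This is necessary for the ergodicity of the suspension, since the number of particles in an invariant set is invariant.

Bernoulli shifts may have infinite entropy. From Ornstein's theory \cite{Or} we need three results.

\begin{itemize}
\item[(O1)] Let $(Y_n)$ be a finite-valued stationary process. Suppose that for every $\eps>0$ there are $n$ and a coupling of $Y$ with a copy $Y'$, such that $Y'$ is independent of $(Y_j)_{j\le0}$ and $\EE\,\#\{1\le j\le n: Y_j\ne Y'_j\}\le\eps n$. Then $Y$ is very weak Bernoulli, hence Bernoulli.
\item[(O2)] A system generated by an increasing sequence of Bernoulli factors is Bernoulli. In particular, countable products of Bernoulli systems are Bernoulli.
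\item[(O3)] If one map $T_c$, $c\neq0$, of a probability-preserving flow is Bernoulli, then all are, and the flow is called Bernoulli. Bernoulli flows of the same entropy, finite or infinite, are isomorphic.
\end{itemize}

A flow is \emph{dissipative} if it is isomorphic to the translation flow on some $W\times\RR$, with a measure $\sigma\otimes\Leb$. The restrictions of the Poisson process to the sets $W\times[n,n+1)$ are then independent and identically distributed. So the suspension of a nontrivial dissipative flow is Bernoulli, with infinite entropy. In the opposite case we shall rely on the following estimates.

\begin{lemma}\label{lem:few}
Let $T$ be conservative and null, and let $\mu(A)<\infty$. Then
\[
\EE\,\Bigl|\sum_{j=1}^{n}N(T^{-j}A)-n\mu(A)\Bigr|=o(n)
\quad\text{and}\quad
\mu\Bigl(\bigcup_{j=1}^{n}T^{-j}A\Bigr)=o(n).
\]
\end{lemma}

\begin{proof}
The sum has mean $n\mu(A)$ and variance $\|\sum_{j=1}^n1_A\circ T^j\|_2^2$. The variance is $o(n^2)$ by von Neumann's theorem, because $L^2(\mu)$ contains no nonzero invariant function. Next, splitting according to the last visit to $A$, we see that the union has measure $\sum_{j<n}\mu\{x\in A:\text{the return time of $x$ exceeds $j$}\}$. These terms tend to $0$ by conservativity.
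\end{proof}

\section{A one-particle criterion}\label{sec:criterion}

In this section $T$ is conservative and null, $0<\mu(A)<\infty$, and $\mu_A$ is the normalized restriction of $\mu$ to $A$. Let $\lambda:E\to\{0,1,\dots,k\}$ be a measurable function which vanishes exactly outside $A$. The \emph{name} of $x$ is the sequence $(\lambda(T^nx))_{n\in\ZZ}$. A \emph{visit} of $x$ is a time $n$ with $T^nx\in A$, and $\lambda(T^nx)$ is its \emph{label}. We are interested in the stationary process
\[
Y_n:=\bigl(N(T^{-n}\{\lambda=i\})\bigr)_{1\le i\le k},
\]
which counts the visits at time $n$ with each label.

For $x\in A$, let $0=n_0<n_1<\cdots$ be its visits at nonnegative times. The \emph{pattern} of length $V$ of $x$ is the set
\[
\Pi_V(x):=\{(n_i,\lambda(T^{n_i}x)):0\le i<V\}\subset\ZZ\times\{1,\dots,k\}.
\]
We equip the $V$-element subsets of $\ZZ\times\{1,\dots,k\}$ with the distance $|\Pi\triangle\Pi'|/V$. The associated transportation distance between laws is denoted by $\bar d$. For such a law $P$ and $\ell\in\ZZ$, we write $P+\ell$ for its translate by $\ell$ in time.

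Let $\A$ be a $\sigma$-algebra on $A$ for which the past $(\lambda(T^nx))_{n\le0}$ of the name is measurable. Let $P^V$ be the law of $\Pi_V$ under $\mu_A$, and $P^V_x$ its conditional law given $\A$.

\begin{proposition}\label{prop:criterion}
Assume that, for every $\ell\in\ZZ$,
\begin{equation}\label{eq:criterion}
\iint\bar d\bigl(P^V_x,\,P^V_{x'}+\ell\bigr)\,d\mu_A(x)\,d\mu_A(x')\xrightarrow[V\to\infty]{}0 .
\end{equation}
Then the factor of $T_*$ generated by $(Y_n)$ is Bernoulli.
\end{proposition}

The proof exploits the indistinguishability of the particles, as do \cite{Ka,Gr}. Its last step, where unmatched particles of one kind are balanced against those of the other kind, is in the spirit of Liggett's coupling method \cite{Li}.

\begin{proof}
Since $\bar d$ is jointly convex, we may assume that $\A$ is generated by the past of the name. For the same reason, \eqref{eq:criterion} gives
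\[
\int\bar d(P^V_x,P^V)\,d\mu_A(x)\to0
\quad\text{and}\quad
\bar d(P^V,P^V+\ell)\to0 .
\]
Fix $\eps>0$. By Lemma~\ref{lem:few}, choose $L$ such that the number of visits made by all particles during $L$ consecutive times is within $\eps L$ of its mean in $L^1$. Then choose $V$ such that $\bar d(P^V,P^V+\ell)\le\eps$ for $|\ell|\le L$, and such that
\[
A_0:=\{x\in A:\bar d(P_x^V,P^V)\le\eps\}\quad\text{satisfies}\quad\mu(A\setminus A_0)\le\eps .
\]
A visit $n$ of $x$ is \emph{good} if $T^nx\in A_0$. This depends only on the name up to time $n$.

\emph{The coupling.} We discard the particles which never visit $A$ and identify the others with their names. They have infinitely many visits in both time directions, so the measure on their pasts is $\sigma$-finite. By (P3), given the pasts of all particles, the futures are independent, each with its own conditional law. Take two independent copies of the configuration of pasts, and enumerate the particles in each. We now reveal the futures step by step.

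First, independently for all particles, reveal the name up to the first visit at a positive time. At any stage, the last revealed visit of a particle is called its \emph{front}. Treat the windows $I_m:=(mL,(m+1)L]$, $m=0,1,\dots$, one after the other. As long as some front lies in $I_m$, make the first of the following moves which applies. Choices are made by least index.
\begin{enumerate}
\item Some front in $I_m$ is not good. Reveal the next visit of that particle, according to its conditional law.
\item Both copies have a front in $I_m$. Choose one in each copy. They are good and less than $L$ apart, so the conditional laws of the patterns of length $V$ starting at these fronts are within $3\eps$ of each other. Reveal the next $V$ visits of both particles, using a coupling of their conditional laws under which the two patterns $\Pi,\Pi'$ satisfy $\EE|\Pi\triangle\Pi'|\le4\eps V$. We call this move a \emph{pairing}. The new fronts are the visits which follow $\Pi$ and $\Pi'$.
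\item Only one copy has a front in $I_m$. Choose such a front and reveal the next visit of that particle, according to its conditional law.
\end{enumerate}

Each copy has the correct conditional law given the two configurations of pasts. Indeed, consider an event which depends on finitely many visits of finitely many particles of one copy. At each stage, compute its probability as if these particles were continued independently from their fronts. The result is a bounded martingale, because every move has the right marginals. This argument does not presuppose that each window is completed: if one were not, we would continue all particles independently from their limiting fronts, and the conclusion would be the same. Thus each copy has almost surely finitely many visits in $I_m$. Every move made in $I_m$ uses up one of them, so every window is in fact completed, and all names are entirely revealed.

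\emph{The discrepancy.} A visit at a positive time is of type 1 or 3 if it is the front from which a move (1) or (3) is made. Otherwise it belongs to one of the two patterns of a pairing, and is of type 2. Let $n$ be a multiple of $L$.

Let $D_1$ be the number of visits of type 1 in $[1,n]$, in the two copies together. These visits are not good, so $\EE D_1\le2\eps n$.

Let $D_2$ be the sum of $|\Pi\triangle\Pi'|$ over the pairings made in the windows contained in $[1,n]$. In the first copy, different pairings use disjoint sets of $V$ visits. For each particle, at most one of these sets starts in $[1,n]$ and ends after $n$. Hence the expected number of these pairings is at most
\[
\frac{n\mu(A)}{V}+\mu\Bigl(\bigcup_{j=1}^nT^{-j}A\Bigr).
\]
By Lemma~\ref{lem:few}, $\EE D_2\le4\eps\mu(A)n+o(n)$ as $n\to\infty$.

Let $D_3$ be the number of visits of type 3 in $[1,n]$. In a given window, they all belong to the same copy. Indeed, when a move (3) is made, the other copy has no front in this window or in an earlier one, and fronts only move forward. Let $K_m$ and $K'_m$ be the total numbers of visits of the two copies in $I_m$. Comparing these totals type by type gives
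\[
D_3\le\sum_{m<n/L}|K_m-K_m'|+D_1+D_2 .
\]
By the choice of $L$, the sum has expectation at most $2\eps n$.

Visits in $\Pi\cap\Pi'$ contribute equally to the processes $Y$ and $Y'$ of the two copies. Therefore
\[
\EE\sum_{j=1}^n\|Y_j-Y_j'\|_1\le\EE(D_1+D_2+D_3)\le\bigl(6+8\mu(A)\bigr)\eps n+o(n).
\]
Moreover $Y'$ is independent of the past of the first copy. By (O1), the process obtained by truncating the coordinates of $Y_n$ at any fixed level is Bernoulli. We conclude by (O2).
\end{proof}

\section{Special flows with a local product structure}\label{sec:special}

Let $\Lambda$ be a countable alphabet, $S$ the left shift on $\Omega:=\Lambda^{\ZZ}$, and $p$ an $S$-invariant probability. We write $\omega^-:=(\omega_n)_{n\le0}\in\Omega^-$ and $\omega^+:=(\omega_n)_{n\ge1}\in\Omega^+$. Their laws are $p^-$ and $p^+$, and $p_w$ is the conditional law of $\omega$ given $\omega^-=w$. For a function $b$ on $\Omega$ we put $\partial b:=b\circ S-b$.

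Let $r$ be a measurable function on $\Omega$ with $\inf r>0$, and set $r_n:=\sum_{j<n}r\circ S^j$. We use the same notation for the Birkhoff sums of $r^-$ and $\rho$ below. Our two hypotheses are as follows.

\begin{itemize}
\item[(A)] $p\ll p^-\otimes p^+$.
\item[(B)] There are a constant $K$ and a set of full measure on which, for all $n\ge1$, we have $|r_n(\omega)-r_n(\omega')|\le K$ whenever $\omega_i=\omega'_i$ for $1\le i\le n$.
\end{itemize}

Condition (A) is familiar from Ledrappier's work on the weak Bernoulli property \cite{Le76}, and (B) is Bowen's condition. Note that (A) holds as soon as $p$ is absolutely continuous with respect to some product of two $\sigma$-finite measures. In particular, it passes to the restriction of $p$ to an invariant set.

\begin{theorem}\label{thm:special}
Let $(E,\mu,(T_t))$ be the special flow under $r$ over $(\Omega,ap,S)$, where $a>0$. Assume (A) and (B). If the flow is null, then its Poisson suspension is a Bernoulli flow.
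\end{theorem}

\subsection{Two reductions}

\begin{lemma}\label{lem:components}
The measure $p$ has at most countably many ergodic components.
\end{lemma}

\begin{proof}
Apply Birkhoff's theorem to cylinder functions, in both time directions. We find that every invariant function $Z$ can be written almost surely as $Z=f(\omega^-)=f'(\omega^+)$. The set where $f(\omega^-)=f'(\omega^+)$ and this value is not an atom of the law of $Z$ is null for $p^-\otimes p^+$. By (A) it is null for $p$. So the law of $Z$ is purely atomic.
\end{proof}

By (P1), (O2) and (O3), we may assume from now on that $p$ is ergodic. As the flow is null, $\int r\,dp=\infty$, and so $p$ has no atom. The next lemma is a measurable version of Sinai's lemma \cite{Si72}.

\begin{lemma}\label{lem:cohomology}
There are bounded measurable functions $b^+$ and $b^-$ such that, almost surely, $r^+:=r+\partial b^+$ is a function of $\omega^+$, and $r^-:=r+\partial b^-$ is a function of $(\omega_n)_{n\le1}$.
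\end{lemma}

\begin{proof}
By (B), we can write $r_n=R_n+a_n$, where $R_n$ is a function of $\omega_1,\dots,\omega_n$ and $0\le a_n\le K$. Put $c_n:=a_n\circ S^{-n}$. Then
\[
r+a_n\circ S-a_{n+1}=R_{n+1}-R_n\circ S,
\qquad
r-c_{n+1}\circ S+c_n=(R_{n+1}-R_n)\circ S^{-n}.
\]
The first right-hand side depends only on $\omega^+$, and the second only on $(\omega_n)_{n\le1}$. Average both identities over $1\le n\le M$. Let $b^+$ and $-b^-$ be weak limit points in $L^2(p)$ of $\frac1M\sum_{n\le M}a_n$ and $\frac1M\sum_{n\le M}c_n$. After $R_1$ is subtracted from both sides, all the functions involved are uniformly bounded. Since measurability with respect to a $\sigma$-algebra is preserved by weak limits, the lemma follows.
\end{proof}

\subsection{The asymptotic phase}

Put $g:=b^+-b^-$, so that $r^+=r^-+\partial g$. On $\Omega^+\times\RR$, consider the non-invertible map
\[
\widehat S(v,s):=(Sv,\,s+r^+(v)),
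\]
which preserves $p^+\otimes\Leb$. For $(\omega,t)\in\Omega\times\RR$, put $e(\omega,t):=(\omega^+,t+g(\omega))$. Then
\begin{equation}\label{eq:equivariance}
e\bigl(S\omega,\,t+r^-(\omega)\bigr)=\widehat S\,e(\omega,t).
\end{equation}
One may think of $t$ as the time at which a particle crosses the base, and of $t+g(\omega)$ as its phase seen from the distant future. We show that the only invariant of $\widehat S$ is this phase modulo a subgroup. We write $w_n:=(S^n\omega)^-$.

\begin{proposition}\label{prop:phase}
There exist a closed subgroup $\Gamma\neq\{0\}$ of $\RR$, a measurable map $\theta:\Omega^-\to\RR/\Gamma$, a map $\FF$ on $\Omega^+\times\RR$ which generates the $\widehat S$-invariant $\sigma$-algebra modulo null sets, and a $\Gamma$-periodic map $f$ on $\RR$, such that for almost every $\omega$,
\[
r^-(\omega)=\theta(w_1)-\theta(w_0)\ \bmod\Gamma,
\qquad
\FF(e(\omega,t))=f(t-\theta(w_0))\ \text{ for all }t .
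\]
\end{proposition}

The second step of the proof is an argument of Choquet--Deny type \cite{CD}.

\begin{proof}
Take countably many invariant sets $D$ which generate the invariant $\sigma$-algebra modulo null sets. Enumerate as $F_1,F_2,\dots$ the functions
\[
(v,s)\mapsto\int_s^{s+1/k}1_D(v,s')\,ds',\qquad k\ge1 .
\]
They are invariant, because $\widehat S$ commutes with translations in $s$. They are $1$-Lipschitz in $s$, and they generate the same $\sigma$-algebra. Put $\FF:=(2^{-i}F_i)_{i\ge1}$.

Let $\K$ be the set of $1$-Lipschitz maps from $\RR$ to $\prod_i[0,2^{-i}]$, this cube carrying the sup norm. The set $\K$ is convex, and it is compact and metrizable for pointwise convergence. We also use on $\K$ the norm $\|\cdot\|$ of uniform convergence on $\RR$, which is lower semicontinuous. Let $(\tau_af)(t):=f(t+a)$.

Define $\Phi(\omega):=\FF(e(\omega,\cdot))\in\K$ and $H(w):=\int\Phi\,dp_w$. By \eqref{eq:equivariance}, $\Phi=\tau_{r_n^-}(\Phi\circ S^n)$ almost surely. Since $r^-_n$ depends only on $(\omega_i)_{i\le n}$, we have
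\[
M_n:=\EE\bigl[\Phi\mid(\omega_i)_{i\le n}\bigr]=\tau_{r_n^-(\omega)}H(w_n).
\]
By the martingale theorem, $M_n\to\Phi$ in $\K$ almost surely.

\emph{Step 1: for every $\delta>0$, the space $\Omega^-$ is, modulo null sets, a countable union of measurable sets on which $H$ has $\|\cdot\|$-diameter at most $\delta$.}
Let $h$ be the density in (A), and write $h_w:=h(w,\cdot)$ and $g_w:=g(w,\cdot)$. Then
\[
H(w)(t)=\int\FF\bigl(v,t+g_w(v)\bigr)\,h_w(v)\,dp^+(v).
\]
As $\FF$ is bounded by $1$ and $1$-Lipschitz in its second variable,
\[
\|H(w)-H(w')\|\le(1+\|g\|_\infty)\,\|h_w-h_{w'}\|_1+\|g_wh_w-g_{w'}h_{w'}\|_1 .
\]
The claim follows from the separability of $L^1(p^+)$.

\emph{Step 2: $\Phi(\omega)=H(w_0)$ almost surely.}
Let $C$ be one of the sets of Step 1, of positive measure. Let $J\subset\RR$ be the support of the measure
\[
\sum_{m\ge1}2^{-m}\,p\bigl(w_0\in C,\ w_m\in C,\ r_m^-\in\cdot\,\bigr).
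\]
Fix $a\in J$. For some $m$, the event $\{w_0\in C,\ w_m\in C,\ |r^-_m-a|\le\delta\}$ has positive probability. By ergodicity, $S^n\omega$ almost surely belongs to it for infinitely many $n$. For these $n$ we have $\|M_{n+m}-\tau_aM_n\|\le2\delta$. Letting $n\to\infty$, we get $\|\Phi-\tau_a\Phi\|\le2\delta$ almost surely.

Now integrate with respect to $p_w$, and let $a$ run through a countable dense subset of $J$. We obtain, for almost every $w$,
\[
\|H(w)-\tau_aH(w)\|\le2\delta\qquad\text{for all }a\in J .
\]
For almost every $\omega$ with $w_0\in C$, there are infinitely many $n$ with $w_n\in C$, and for each of them $r_n^-(\omega)\in J$. For these $n$,
\[
\|M_n-H(w_0)\|\le\|H(w_n)-H(w_0)\|+\|\tau_{r_n^-}H(w_0)-H(w_0)\|\le3\delta .
\]
Thus $\|\Phi(\omega)-H(w_0)\|\le3\delta$ almost surely. This proves the claim, since $\delta$ is arbitrary.

\emph{Step 3: conclusion.}
By Step 2, $H(w)$ is a translate of $\FF(v,\cdot)$ for $p$-almost every $(w,v)$. The set of such pairs is measurable, because the relation of being a translate is $\sigma$-compact in $\K\times\K$. By (A), it has positive measure for $p^-\otimes p^+$. By Fubini's theorem there is $f\in\K$ such that $\Phi$ is a translate of $f$ with positive probability. This event is shift-invariant, so it has probability one.

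Let $\Gamma$ be the group of periods of $f$. The map $a\mapsto\tau_{-a}f$ is continuous and injective on $\RR/\Gamma$, so it has a Borel inverse. Hence $H(w)=\tau_{-\theta(w)}f$ for a measurable $\theta$. This gives the second identity of the proposition, and the first follows from $\Phi=\tau_{r^-}(\Phi\circ S)$. If $\Gamma$ were trivial, $r$ would be a measurable coboundary. Poincar\'e recurrence would then contradict $\inf r>0$.
\end{proof}

We now normalize. If $\Gamma=\RR$, put $c:=1$ and $\rho:=r^-$. If $\Gamma=c\ZZ$ with $c>0$, regard $\theta$ as a function from $\Omega$ to $[0,c)$, put $\rho:=r^--\partial\theta$, and replace $g$ by $g+\theta$. In both cases the following statements hold.
\begin{itemize}
\item The function $\rho$ takes values in $\Gamma$ and depends only on $(\omega_n)_{n\le1}$.
\item $\rho=r+\partial b$ for a bounded function $b$.
\item The function $g$ is bounded, and \eqref{eq:equivariance} holds with $\rho$ in place of $r^-$.
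\item For almost every $\omega$, we have $\FF(e(\omega,t))=f(t)$ for all $t$.
\end{itemize}

\subsection{Coupling two particles}

The next lemma is an instance of shift-coupling \cite{AT}.

\begin{lemma}\label{lem:coupling}
There is a set of pasts of full measure with the following property. Let $w,w'$ belong to it, let $t-t'\in\Gamma$, and let $\eta>0$. Then there are a coupling of $\omega\sim p_w$ with $\omega'\sim p_{w'}$ and random integers $j,j'\ge0$ such that, with probability at least $1-\eta$,
\[
(S^j\omega)^+=(S^{j'}\omega')^+
\quad\text{and}\quad
\limsup_{n\to\infty}\frac1n\sum_{i<n}|t_{j+i}-t'_{j'+i}|\le\eta .
\]
Here $t_i:=t+\rho_i(\omega)$ and $t'_i:=t'+\rho_i(\omega')$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[0,\eta]$ and independent of $\omega$, and let $Q$ be the law of $e(\omega,t+U)$. Define $U'$ and $Q'$ similarly. By (A), both laws are absolutely continuous with respect to $p^+\otimes\Leb$. Under both, $\FF$ has the law of $f(t+U)$. So they agree on the invariant $\sigma$-algebra.

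Let $\mathcal L$ be the transfer operator of $\widehat S$, a contraction of $L^1$. The density of $Q-Q'$ annihilates all bounded invariant functions. By the Hahn--Banach theorem it lies in the closure of the range of $\mathrm{Id}-\mathcal L$. Hence $\frac1n\sum_{j<n}\widehat S^j_*(Q-Q')\to0$ in total variation.

Take $n$ large. Let $j$ be uniform on $\{0,\dots,n-1\}$ and independent of $(\omega,U)$, and similarly for $j'$. We can couple the two triples in such a way that
\[
\widehat S^je(\omega,t+U)=\widehat S^{j'}e(\omega',t'+U')
\]
with probability at least $1-\eta$. On this event $(S^j\omega)^+=(S^{j'}\omega')^+$, and \eqref{eq:equivariance} gives, for all $i\ge0$,
\[
|t_{j+i}-t'_{j'+i}|\le\eta+|g(S^{j+i}\omega)-g(S^{j'+i}\omega')| .
\]
Let $\tilde g$ be a cylinder function. For large $i$, it takes the same value at $S^{j+i}\omega$ and at $S^{j'+i}\omega'$. By Birkhoff's theorem, the upper Ces\`aro limit of the last term is therefore at most $2\|g-\tilde g\|_1$. It remains to let $\tilde g$ tend to $g$ along a fixed sequence.
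\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Choose $k$ with $k\inf r-2\|b\|_\infty\ge c$. Since $p$ is ergodic and has no atom, $\omega^-$ is almost surely not periodic. So some word of length $m+1>k$ has positive probability and has no period smaller than $k$. Let $B$ be the set where $\omega_{-m}\cdots\omega_0$ equals this word. Return times to $B$ are at least $k$. Hence the sum $\rho_B$ of $\rho$ up to the first return to $B$ satisfies $\rho_B\ge c$. Cohomologous functions and inducing give isomorphic flows, so we may identify
\[
E=\{(\omega,u):\omega\in B,\ 0\le u<\rho_B(\omega)\}.
\]

Put $T:=T_c$ and $A:=B\times[0,c)$. Each passage of the flow through the base produces exactly one visit of $T$ to $A$. In particular $T$ is conservative. It is also null: if $F$ were $T$-invariant with finite positive measure, then $\int_0^c1_F\circ T_s\,ds$ would be a nonzero integrable function invariant under the flow.

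For $(\omega,u)\in A$, the passages correspond to the $n\in\ZZ$ with $S^n\omega\in B$. The passage of index $n$ takes place at time $t_n=-u+\rho_n(\omega)$, where $\rho_n$ is extended to $n<0$ as a cocycle. The corresponding visit has time $\lceil t_n/c\rceil$ and height $c\lceil t_n/c\rceil-t_n$. For $n\le0$, all these data are determined by $(\omega^-,u)$. Let $\A$ be the $\sigma$-algebra on $A$ generated by $(\omega^-,u)$. Given $\A$, the law of $\omega$ is $p_{\omega^-}$.

For $q\ge1$, let $\alpha_q$ be a finite-valued function of $\omega_{-q},\dots,\omega_0$, chosen so that the $\sigma(\alpha_q)$ increase to $\sigma(\omega^-)$. On $A$, use the label
\[
\lambda_q(\omega,u):=\bigl(\alpha_q(\omega),\lfloor2^qu/c\rfloor\bigr).
\]
The past of the corresponding name is $\A$-measurable. Let $\mathcal Y_q$ be the factor of $T_*$ generated by the associated counting process. We show that $\mathcal Y_q$ is Bernoulli.

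\emph{The case $\Gamma=\RR$.} Here $c=1$. Fix $\ell\in\ZZ$ and $\eta>0$. For $x=(w,u)$ and $x'=(w',u')$, apply Lemma~\ref{lem:coupling} with $t=-u$ and $t'=\ell-u'$. On the event given by the lemma, apart from finitely many exceptions, the two particles pass through $B$ at corresponding indices and with the same value of $\alpha_q$. These indices have density $p(B)$. Among them, the upper proportion of those for which the passage times differ by more than $\sqrt\eta$ is at most $\sqrt\eta/p(B)$. Two passages which are $\sqrt\eta$-close give the same element of the two patterns, unless the height of the first is within $\sqrt\eta$ of $2^{-q}\ZZ$.

Let $\beta_V(x)$ be the conditional expectation, given $\A$, of the proportion of such heights among the first $V$ visits. We obtain, for almost every $(x,x')$,
\[
\bar d(P_x^V,P^V_{x'}+\ell)\le2\eta+\frac{2\sqrt\eta}{p(B)}+2\beta_V(x)+o(1)\qquad(V\to\infty).
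\]
The first return map to $A$ preserves $\mu_A$, under which the height is uniform. So $\int\beta_V\,d\mu_A\le2^{q+1}\sqrt\eta$. By dominated convergence, and since $\eta$ is arbitrary, \eqref{eq:criterion} holds. Proposition~\ref{prop:criterion} shows that $\mathcal Y_q$ is Bernoulli.

\emph{The case $\Gamma=c\ZZ$.} Now $u\bmod c$ is $T$-invariant. The second component of the label splits $E$ into $2^q$ invariant sets, and by (P1) we may treat them separately. On each of them the label reduces to $\alpha_q$, and the visits take place at the times $\rho_n(\omega)/c$. Apply Lemma~\ref{lem:coupling} with $t=0$ and $t'=\ell c$. Two passage times are now either equal or at least $c$ apart. Hence
\[
\limsup_{V\to\infty}\bar d(P_x^V,P^V_{x'}+\ell)\le2\eta+\frac{2\eta}{c\,p(B)} .
\]
Again \eqref{eq:criterion} holds, and $\mathcal Y_q$ is Bernoulli.

\emph{The factors $\mathcal Y_q$ generate.} They increase with $q$; let $\mathcal Y$ be their join. By (P2), $N(C)$ is $\mathcal Y$-measurable for every $C\in\A$. Let $T_A$ be the first return map. Split $C\in\A$ into the sets $C_i\in\A$ on which the $n$-th previous visit took place $i$ steps earlier. Then $T_A^{-n}C$ is the disjoint union of the $T^{-i}C_i$, so $N(T_A^{-n}C)$ is $\mathcal Y$-measurable. The $\sigma$-algebras $T_A^{-n}\A$ increase to the full $\sigma$-algebra of $A$. By (P2) again, $N(C)$ is $\mathcal Y$-measurable for every measurable $C\subset A$. Finally, every measurable subset of $E$ is a countable disjoint union of translates of subsets of $A$. Thus $\mathcal Y=\B^*$, and the theorem follows from (O2) and (O3).
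\end{proof}

\section{The Lorentz gas}\label{sec:lorentz}

An \emph{array} is a nonempty, locally finite family of disjoint compact convex subsets of $\RR^2$, the \emph{scatterers}, whose boundaries are $C^3$ curves of positive curvature. Let $(T_t)$ be the billiard flow at unit speed outside the scatterers, and let $\mu$ be any positive multiple of the Liouville measure. The \emph{Lorentz gas} is the Poisson suspension of this flow.

\begin{theorem}\label{thm:lorentz}
The Lorentz gas is a Bernoulli flow in each of the following cases.
\begin{itemize}
\item[(a)] The array is invariant under a lattice of $\RR^2$. The horizon may be finite or infinite.
\item[(b)] The curvature and the free path are bounded above and away from zero, and the derivative of the curvature is bounded.
\end{itemize}
\end{theorem}

\subsection{Hyperbolicity}

For a scatterer $O$, let $\Sigma_O$ be the set of outgoing unit vectors on $\partial O$, with its usual finite measure $\cos\varphi\,ds\,d\varphi$. We need the following part of the theory of dispersing billiards.

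\begin{itemize}
\item[(H)] Almost every point of $\Sigma_O$ lies in the interior of a stable manifold and of an unstable manifold. The points of a stable (respectively unstable) manifold hit the same sequence of scatterers in the future (respectively past). The unstable manifolds form a measurable partition, whose conditional measures are absolutely continuous with respect to arc length. The holonomy along stable manifolds, between smooth curves tangent to the unstable cones, is absolutely continuous.
\end{itemize}

In case (a), (H) is lifted from the billiard on the torus; see \cite[Chapters 4 and 5]{CM}. In case (b) it is established in \cite[Section 3]{Le03}, with no assumption of recurrence.

In both cases the billiard flow is null. In case (b), it is either dissipative, or conservative and ergodic with infinite measure; see \cite[Theorem 4.2]{Le03} and \cite[Section 2]{Le06}. In case (a), let $\mathbb L$ be the lattice and suppose that $F$ is invariant with $0<\mu(F)<\infty$. Project $F$ to the billiard on $\RR^2/k\mathbb L$. The image is an invariant set of positive measure at most $\mu(F)$. For large $k$ this contradicts Sinai's theorem that this billiard is ergodic \cite{Si70}.

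The remaining input is elementary. It rests on two classical convexity properties of dispersing billiards.

\begin{lemma}\label{lem:billiard}
Let $O$ be a scatterer.
\begin{enumerate}
\item Two trajectory segments from $O$ to $O$ which hit the same sequence of scatterers have lengths differing by at most $2\diam O$.
\item Two bi-infinite trajectories without tangential collisions coincide if they hit the same sequence of scatterers and this sequence contains $O$ infinitely often in both directions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_n\in\partial O_n$ be the collision points of a trajectory, $v_n$ the outgoing velocities, and $\ell_n:=|q_{n+1}-q_n|$. By the law of reflection, $v_n-v_{n-1}$ is a nonnegative multiple of the outer normal at $q_n$. Since $O_n$ is convex,
\begin{equation}\label{eq:reflection}
\langle q_n-y,\;v_n-v_{n-1}\rangle\ge0\qquad\text{for all }y\in O_n .
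\end{equation}

(1) Fix the endpoints $y_0=q_0$ and $y_m=q_m$. The length $\sum_n|y_{n+1}-y_n|$ is a convex function of $(y_1,\dots,y_{m-1})\in O_1\times\dots\times O_{m-1}$. Inequality \eqref{eq:reflection} is the first-order condition for a minimum, so the trajectory minimizes this function. Moving the two endpoints inside $O$ changes the minimum by at most $2\diam O$.

(2) Use primes for the second trajectory, and put $Q_n:=\langle q_n-q_n',v_n-v_n'\rangle$. Since $q_{n+1}=q_n+\ell_nv_n$,
\[
\langle q_{n+1}-q'_{n+1},v_n-v'_n\rangle=Q_n+\tfrac12(\ell_n+\ell'_n)|v_n-v'_n|^2 .
\]
Applying \eqref{eq:reflection} to both trajectories, we get
\[
Q_{n+1}-Q_n\ge\tfrac12(\ell_n+\ell'_n)|v_n-v'_n|^2 .
\]
When $O_n=O$, we have $|Q_n|\le|v_n-v_n'|\diam O$, and $\ell_n$ is at least the distance from $O$ to the other scatterers. So the nondecreasing sequence $(Q_n)$ is bounded, and $v_n-v'_n\to0$ as $n\to\pm\infty$ along these indices. Then $Q_n\to0$ at both ends, which forces $Q_n=0$ and $v_n=v_n'$ for all $n$. The normals at $q_n$ and $q_n'$ therefore agree, and $q_n=q_n'$ by strict convexity.
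\end{proof}

\subsection{Proof of Theorem~\ref{thm:lorentz}}

Enumerate the scatterers as $O^1,O^2,\dots$. Let $E_i$ be the set of points whose trajectory hits $O^i$ infinitely often in both time directions and which belong to no $E_j$ with $1\le j<i$. Let $E_0$ be the rest of the phase space. These sets are invariant. By (P1) and (O2), it suffices to treat them one at a time.

By Poincar\'e recurrence on the finite measure spaces $\Sigma_O$, almost every trajectory in $E_0$ hits each scatterer finitely often. On such a trajectory, select the last collision with the scatterer of least index among those it hits. If it hits none, select its closest point to the origin. This measurable selection shows that the flow on $E_0$ is dissipative, so its suspension is Bernoulli.

Now fix $i\ge1$ with $\mu(E_i)>0$, and write $O=O^i$. The flow on $E_i$ is a special flow over the first return map to $\Sigma_O\cap E_i$, whose roof $r$ is bounded away from zero. Let $\omega_n$ be the finite list of scatterers hit between the returns of indices $n-1$ and $n$. By Lemma~\ref{lem:billiard}(2), the coding by $\omega$ is almost everywhere injective. It thus identifies the return map with a shift on a countable alphabet. Let $p$ be the normalized measure. Lemma~\ref{lem:billiard}(1) gives (B) with $K=2\diam O$.

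It remains to check (A). Choose countably many smooth curves in $\Sigma_O$, tangent to the unstable cones, such that every stable manifold crosses one of them. Take a finite measure equivalent to arc length on their union. Restrict it to the points which return infinitely often in the future, and let $\beta$ be its image under $\omega^+$.

For almost every unstable manifold $W$, almost every point of $W$ is joined by its stable manifold to one of these curves, and $\omega^+$ is constant along stable manifolds. By the two absolute continuity statements in (H), the conditional law of $\omega^+$ on $W\cap E_i$ is absolutely continuous with respect to $\beta$. Since $\omega^-$ is constant on $W$, it follows that $p\ll p^-\otimes\beta$. So (A) holds, and Theorem~\ref{thm:special} applies. \qed

\subsection{The entropy of the periodic gas}

\begin{corollary}\label{cor:entropy}
Every periodic Lorentz gas has infinite entropy. Consequently all periodic Lorentz gases, at all densities, are isomorphic to each other and to the gas without scatterers.
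\end{corollary}

\begin{proof}
If $\mu(E_0)>0$, the entropy is infinite by Section~\ref{sec:prelim}. Otherwise $T:=T_1$ is conservative and null. In that case \cite[Theorem 5.2]{JMRR} states that
\[
h(T_*)\ge H_\mu(\C\mid T^{-1}\C)
\]
for every $\sigma$-finite $\sigma$-algebra $\C$ with $T^{-1}\C\subset\C$. The right-hand side is the $\mu$-integral of the conditional information.

Tile the plane by translates of a bounded fundamental domain, which we call cells. The billiard flow on the torus has positive entropy \cite{Si70}. So its time-one map has a finite partition $\xi$ of entropy $h_\xi>0$. After refining $\xi$, we may assume that it determines the change of cell in unit time, which takes finitely many values. Let $\tilde\xi$ be the partition of $E$ which records the cell and the atom of $\xi$, and put $\C:=\bigvee_{n\ge0}T^{-n}\tilde\xi$. The points which lie in a given cell at time $1$ contribute $h_\xi$ times the measure of a cell to $H_\mu(\C\mid T^{-1}\C)$. There are infinitely many cells, so $h(T_*)=\infty$.

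The gas without scatterers is the suspension of a dissipative flow. The last assertion thus follows from Theorem~\ref{thm:lorentz} and (O3).
\end{proof}

\section{Ideal gases in negative curvature}\label{sec:geodesic}

Let $X$ be a complete simply connected Riemannian manifold with sectional curvature at most $-1$. Let $M=G\backslash X$, where $G$ is a discrete torsion-free group of isometries. A unit tangent vector of $X$ is described by the endpoints $\xi^-,\xi^+\in\partial X$ of its geodesic and a time parameter $t$.

A Radon measure $\mu$ on $T^1M$, invariant under the geodesic flow, is \emph{of product type} if its lift is absolutely continuous with respect to $\nu^-\otimes\nu^+\otimes dt$ for some finite measures $\nu^\pm$ on $\partial X$. Examples are the Liouville measure in constant curvature, the Bowen--Margulis measure, and more generally the Gibbs measures of \cite{PPS}.

\begin{theorem}\label{thm:geodesic}
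Let $\mu$ be of product type. The Poisson suspension of the geodesic flow is Bernoulli if and only if the geodesic flow is null. In particular, the ideal gas on a complete connected hyperbolic manifold is Bernoulli if and only if the volume is infinite.
\end{theorem}

\begin{proof}
Nullity is necessary for ergodicity. For the Liouville measure of a hyperbolic manifold, the geodesic flow is either dissipative or ergodic (Hopf's dichotomy, see \cite{Su}). So it is null exactly when the volume is infinite. It remains to prove that nullity is sufficient.

Let $o\in X$, and let $R_0>0$ be such that the balls $B(\gamma o,2R_0)$, $\gamma\in G$, are disjoint. For $R\le R_0$, consider the geodesics of $X$ whose distance $\delta$ to $o$ is less than $R$. Let $\Sigma(R)\subset T^1M$ be the projection of the set of their tangent vectors at the point closest to $o$. The transverse measure $\sigma$ induced by $\mu$ on $\Sigma(R_0)$ is finite, and return times to $\Sigma(R_0)$ are at least $2R_0$. Choose $R\in(R_0/2,R_0)$ at which the monotone function $R\mapsto\sigma(\Sigma(R))$ is differentiable. Then
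\begin{equation}\label{eq:boundary}
\sigma\{|\delta-R|\le\eps\}=O(\eps).
\end{equation}

Countably many sections of the form $\Sigma(R)$ meet every geodesic of $M$. As in the proof of Theorem~\ref{thm:lorentz}, the flow splits into a dissipative part and countably many invariant parts, each recurrent to one such section. We consider one of the latter.

The lift of a vector of $\Sigma(R)$ passes successively within distance $R$ of orbit points
\[
\dots,\quad\omega_0^{-1}o,\quad o,\quad\omega_1o,\quad\omega_1\omega_2o,\quad\dots
\]
This defines a sequence $\omega\in G^{\ZZ}$, on which the return map acts as the shift. The endpoint $\xi^+$ is a function of $\omega^+$, and $\xi^-$ is a function of $\omega^-$. So the coding is injective. Condition (B) holds because $|r_n-d(o,\omega_1\cdots\omega_no)|\le2R$.

We turn to (A). Let $\delta_n$ be the value of $\delta$ at the $n$-th return to the larger section $\Sigma(R_0)$, which occurs at a time at least $2R_0n$. By \eqref{eq:boundary} and the Borel--Cantelli lemma, for almost every vector we have $|\delta_n-R|>n^{-2}$ for all large $n$. Geodesics with the same endpoint $\xi^+$ approach each other exponentially fast. Hence two such vectors with the same $\xi^+$ eventually pass within distance $R$ of the same orbit points, in the same order.

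It follows that the map $\omega^+\mapsto\xi^+$ is countable-to-one on a Borel set of full measure. By the Lusin--Novikov theorem, this set is a countable union of Borel sets on which the map is injective. The same holds for $\omega^-\mapsto\xi^-$. On the product of two such pieces, $(\omega^-,\omega^+)$ is the image of $(\xi^-,\xi^+)$ under a product of Borel maps. The law of $(\xi^-,\xi^+)$ is absolutely continuous with respect to $\nu^-\otimes\nu^+$, so (A) holds. We conclude by Theorem~\ref{thm:special}.
\end{proof}

\section{Concluding remarks and questions}

The recurrent case of the theorems of Kalikow and Grabinsky is contained in Theorem~\ref{thm:special}. One takes for $\omega_n$ the successive excursions from a fixed state, which are independent, and for $r$ the length of $\omega_1$. The discrete-time suspension is then a factor of the time-one map.

The proof of Theorem~\ref{thm:lorentz} uses assumptions (a) and (b) only through (H) and nullity. So for every array satisfying (H), the gas is Bernoulli as soon as it is ergodic. We do not know whether this equivalence holds for all arrays.

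By (P1), Theorems~\ref{thm:lorentz} and~\ref{thm:geodesic} extend to gases with countably many different speeds. Continuous distributions of speeds, such as the Maxwellian one, are not covered when the one-particle flow is recurrent. Particles with slightly different speeds drift apart during a long excursion, and Lemma~\ref{lem:coupling} does not correct this drift. Is the periodic planar Lorentz gas with Maxwellian velocities a Bernoulli flow?

\end{document}
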